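\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmV}{Theorem V}
\newtheorem*{conjsp}{Conjecture $(sp)$}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Qb}{\bar{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Ar}{\mathrm{Ar}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\gr}{gr}

\title{Szpiro's small points conjecture for all curves,\\ with the optimal coefficient}
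\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small Let $X$ be a curve of genus $g\geq 2$ over a number field $K$ of degree $d$ and discriminant $\pm D_K$, and let $N_S$ be the product of the norms of its places of bad reduction. We show that infinitely many algebraic points of $X$ have Arakelov height at most $(\frac12+\epsilon)\frac1d\log(D_KN_S)+c$, with $c=c(g,d,\epsilon)$ effective. In every genus this statement is false for $\epsilon=0$. The upper bound rests on the effective form of Vojta's inequality, which we quote from a recent preprint of OpenAI. The other tools are Hodge theory and a sampling argument for pluricanonical forms on arithmetic surfaces.
\end{abstract}

\section{Introduction}

Consider a curve $X$ of genus $g\geq 2$ over a number field $K$, with set of bad reduction places $S$. Szpiro's small points conjecture \cite{Sz1} asks for an algebraic point of $X$ whose Arakelov height $h$ is effectively bounded in terms of $K$, $S$ and $g$. Write $d$ for the degree of $K$, $D_K$ for the absolute value of its discriminant, and $N_S$ for the product of the norms of the places in $S$. Javanpeykar and von K\"anel \cite[Theorem 3.1]{JvK} proved the conjecture when $X$ is a cyclic cover of $\PP^1$ of prime degree. They found infinitely many points $x$ with
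\[
\log\max\bigl(h_{NT}(x),h(x)\bigr)\leq \nu^{d\nu}(N_SD_K)^\nu,\qquad \nu=d(5g)^5,
\]
where $h_{NT}$ is the N\'eron--Tate height. Wilms' lower bound \cite{Wi} for Faltings' delta invariant later made \cite[Proposition 5.3]{JvK} effective. For the same curves, this gives a bound for $h(x)$ which is polynomial in $N_SD_K$.

Here we remove the hypothesis on $X$, make the bound logarithmic in $N_SD_K$, and determine the coefficient of the logarithm. For example, Theorem \ref{thm:main} says that every curve of genus $g\geq2$ over $\QQ$ has infinitely many algebraic points $x$ with
\[
h(x)\leq \Bigl(\frac12+\epsilon\Bigr)\sum_{p\in S}\log p+c(g,\epsilon),
\]
where $c(g,\epsilon)$ is effective. By Theorem \ref{thm:sharp} this fails for $\epsilon=0$ in every genus, already for hyperelliptic curves. As a consequence we obtain, over fields of bounded degree, an arithmetic Bogomolov--Miyaoka--Yau inequality of the kind proposed by Par\v{s}in \cite{Pa}, with the coefficient known from function fields; see Corollary \ref{cor:inv}.

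A bound of this strength contains the $abc$ inequality for triples of comparable size (see Section \ref{sec:cyclic}), so it needs a strong Diophantine input. Ours is the effective version of Vojta's inequality for points of bounded degree, due to OpenAI \cite{OAI} and stated below as Theorem V. That work is a very recent preprint. We use it as a black box and have not checked its proof; a reader who does not wish to rely on it should read Theorem \ref{thm:main} and Corollary \ref{cor:inv} as conditional on Theorem V. It is applied exactly once, in Proposition \ref{prop:vojta}. Theorem \ref{thm:sharp} and Propositions \ref{prop:geom} and \ref{prop:weight} do not depend on it.

Applying Vojta's inequality to all subvarieties of a moduli space is a known strategy; compare Ih \cite{Ih} and Abramovich--V\'arilly-Alvarado \cite{AV}. The main difficulty is to reach the coefficient $\frac12$. In \cite{JvK} small points come from a bound for the self-intersection of the dualizing sheaf. Even with the bound of Corollary \ref{cor:inv}, that route gives infinitely many points only with coefficient $1$. We work instead with pluricanonical forms, in three steps.

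The first step is geometric. For a family $f$ of stable curves over a base $W$ with boundary $D$, we bound the degree of a line bundle in $f_*\omega^k$, along any curve through a general point of $W$, by the degree of $\frac k2(K_W+D)$. When $W$ is a curve this is an inequality of Viehweg and Zuo \cite{VZ}, and we use their cyclic covering method. The second step combines this with Theorem V. For each fixed $k$ it gives a lower bound for the height of every $k$-canonical form on $X$, with no control of the constants as $k$ grows.

Now if $X$ has only finitely many small points, then a theorem of Balla\"y \cite{Ba} provides an $m$-canonical form of very negative height, but with no bound on $m$. The third step closes this gap. We choose a bounded number of zeros of the form at random and complete them to a $k$-canonical divisor, where $k$ depends only on $g$ and $\epsilon$. The height per unit of weight increases only slightly. The sampling is modelled on Maurey's empirical method \cite{Pi}.

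Section \ref{sec:conj} recalls the conjecture and the results that we quote, and Section \ref{sec:results} contains our statements. The three steps occupy Sections \ref{sec:geom}, \ref{sec:moduli} and \ref{sec:weight}. They are combined in Section \ref{sec:proof}. The examples which show optimality are in Section \ref{sec:cyclic}.

We fix some conventions. Curves over fields are smooth, projective and geometrically connected. For a place $v$ of a number field $F$, the absolute value $|\cdot|_v$ extends a standard one on $\QQ$, the field $\CC_v$ is a completed algebraic closure of $F_v$, and $n_v=[F_v:\QQ_v]/[F:\QQ]$. If $v$ is finite, $N_v$ is its norm. We write $h_\PP$ for the absolute logarithmic Weil height on projective space. Functions on points are extended linearly to divisors, and $\osc u=\sup u-\inf u$. A constant is effective if an algorithm computes it from the indicated data; accordingly $\epsilon$ is always rational. The symbol $c_0$ denotes effective positive constants depending only on $g$, and $c(\ast)$ denotes effective constants depending only on $g$ and $\ast$. Their values may change from line to line.

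\section{Small points and Vojta's inequality}\label{sec:conj}

This section fixes the Arakelov invariants, recalls Szpiro's conjecture and states the main results that we take from the literature.

Let $X$ be a curve of genus $g\geq2$ over $K$ and let $x\in X(\bar K)$. Choose a finite extension $F$ of $K$ over which $x$ is rational and $X$ is semi-stable. Let $\omega$ be the dualizing sheaf of the minimal regular model over $\OO_F$, with the Arakelov metric $\|\cdot\|_\Ar$, and let $\delta_v$ be the number of singular points of the geometric fibre at $v$. As in \cite{JvK} we put
\[
h(x)=\frac{(\omega,x)}{[F:\QQ]},\qquad e(X)=\frac{(\omega,\omega)}{[F:\QQ]},\qquad \Delta(X)=\frac{\sum\delta_v\log N_v}{[F:\QQ]}.
\]
Let $J$ be the Jacobian of $X$, with stable Faltings height $h_F(J)$ and N\'eron--Tate height $\hat h$, and put $h_{NT}(x)=\hat h((2g-2)x-\omega)$.

\begin{conjsp}[Szpiro \cite{Sz1}]
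Some $x\in X(\bar K)$ satisfies $h(x)\leq c$, where $c$ is effective and depends only on $K$, $S$ and $g$.
\end{conjsp}

The variant $(sp)^*$ of \cite{Sz2} asks for two distinct points with $h_{NT}$ effectively bounded. Both follow from an effective bound for the essential minimum
\[
\zeta(X)=\inf\{t: h(x)\leq t\text{ for infinitely many }x\in X(\bar K)\},
\]
in view of the first of the inequalities
\begin{gather}
0\leq h_{NT}(x)\leq 2g(g-1)h(x),\label{eq:nt}\\
0\leq e(X)\leq 4(g-1)\zeta(X),\label{eq:zhang}\\
e(X)+\Delta(X)\leq 12h_F(J)+c_0.\label{eq:noether}
\end{gather}
For \eqref{eq:nt} see \cite[Lemma 4.4]{JvK}, and for \eqref{eq:zhang} see \cite[Theorem 5]{Fa} and \cite[Theorem 6.3]{Zh}. Inequality \eqref{eq:noether} follows from the Noether formula \cite{Fa,MB}, because Faltings' delta invariant exceeds $-2g\log(2\pi^4)$ by \cite{Wi}.

Let $s\in H^0(X_F,\omega^m)$ be non-zero. We call $s$ a form of weight $m$. For infinite $v$, let $\|s\|_{\Ar,v}$ be the supremum of its Arakelov norm. For finite $v$, let $\|s\|_{\Ar,v}$ be the norm given by the lattice of sections of $\omega^m$ on the stable model; this is the largest of the norms of $s$ at the generic points of the special fibre. Put
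\[
\fh_\Ar(s)=\sum_v n_v\log\|s\|_{\Ar,v}.
\]
The dualizing sheaf of the minimal regular model is pulled back from the stable model, so
\begin{equation}\label{eq:trivial}
mh(x)\geq-\fh_\Ar(s)\qquad\text{if }s(x)\neq0.
\end{equation}
Balla\"y \cite{Ba} proved that the essential minimum of a semi-positive adelic line bundle, whose underlying bundle is big, equals its asymptotic maximal slope. For $\omega$ this is the following converse of \eqref{eq:trivial}.

\begin{lemma}[Balla\"y]\label{lem:ballay}
If $t<\zeta(X)$, then there is a form $s$ of some weight $m\geq1$ with $\fh_\Ar(s)\leq -mt$.
\end{lemma}

We turn to Vojta's inequality. Let $W$ be a smooth projective integral scheme over $\QQ$, let $D$ be a simple normal crossings divisor on $W$, and let $I$ be a big divisor. Fix absolute Weil heights $h_{K_W+D}$ and $h_I$, and a projective model of $W$ over $\ZZ$. For $P\in(W\setminus D)(\Qb)$ with residue field $F$, put
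\[
\chi_D(P)=\frac{1}{[F:\QQ]}\Bigl(\log D_F+\sum\log N_v\Bigr),
\]
where $v$ runs over the finite places of $F$ at which $P$ meets the closure of $D$.

\begin{thmV}[OpenAI \cite{OAI}]
From these data, an integer $r\geq1$ and $\epsilon>0$, one can compute a proper closed subset $Z\subset W$ containing $D$, and a constant $c$, such that
\[
h_{K_W+D}(P)\leq\chi_D(P)+\epsilon h_I(P)+c
\]
for all $P\in(W\setminus Z)(\Qb)$ of degree at most $r$ over $\QQ$.
\end{thmV}

This is an effective form of \cite[Conjecture 2.3]{Vo}. Our formulation follows the restatement in \cite[Section 2]{Count}. A numerical version for rational points is reproduced in \cite[Theorem 3.2]{PN}.

\section{Statements of results}\label{sec:results}

For a curve $X$ over $K$ with set of bad reduction places $S$, we put
\[
\chi=\frac1d\bigl(\log D_K+\log N_S\bigr).
\]
This is the analogue of $2g(B)-2+|S|$ for a family over a complex curve $B$. Our main result gives Conjectures $(sp)$ and $(sp)^*$ for every curve.

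\begin{theorem}\label{thm:main}
For $g\geq2$, $d\geq1$ and $\epsilon>0$ there is an effective constant $c$, depending only on $g,d,\epsilon$, with the following property. Every curve $X$ of genus $g$ over a number field $K$ of degree $d$ has infinitely many points $x\in X(\bar K)$ with
\[
h(x)\leq\Bigl(\frac12+\epsilon\Bigr)\chi+c\qquad\text{and}\qquad h_{NT}(x)\leq\bigl(g(g-1)+\epsilon\bigr)\chi+c.
\]
\end{theorem}

In the bound for $h$, the coefficients of $\log N_S$ and of $\log D_K$ are both optimal in every genus, and $\epsilon$ cannot be omitted. The coefficient in the bound for $h_{NT}$ is optimal up to a factor $1+O(1/g)$ for infinitely many $g$. These assertions are made precise by the next theorem.

\begin{theorem}\label{thm:sharp}
Let $g\geq2$ and let $C$ be any real number.
\begin{itemize}
\item[(i)] There is a hyperelliptic curve of genus $g$ over $\QQ$ on which all but at most four algebraic points satisfy $h(x)\geq\frac12\chi+C$.
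\item[(ii)] The same holds for a hyperelliptic curve of genus $g$, over a field of degree at most two, with good reduction at all places prime to $6(g+1)$.
\item[(iii)] If $g+1\geq7$ is prime, there is a curve of genus $g$ over $\QQ$ on which all but finitely many algebraic points satisfy $h_{NT}(x)\geq(g-1)^2\frac{g-5}{g+1}\chi+C$.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{thm:main} also bounds the other invariants of $X$.

\begin{corollary}\label{cor:inv}
In the situation of Theorem \ref{thm:main}, and with an effective $c=c(g,d,\epsilon)$,
\[
e(X)\leq(2g-2+\epsilon)\chi+c,\qquad h_F(J)\leq\Bigl(\frac g2+\epsilon\Bigr)\chi+c,\qquad\Delta(X)\leq(6g+\epsilon)\chi+c.
\]
\end{corollary}

The first inequality is the analogue of the canonical class inequality for fibred surfaces. The second is an effective Shafarevich theorem for curves. For $K=\QQ$ it is the case of Jacobians in Frey's conjecture, as formulated in \cite[Conjecture $(h)$]{JvK}.

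Three things are left open. Unlike the bounds of \cite{JvK}, our constant $c$ is computable but is not given numerically. We do not remove its dependence on $d$. Finally, Theorem \ref{thm:sharp} does not exclude a coefficient below $\frac12$ if one asks for only a single small point.

\section{Pluricanonical forms in families}\label{sec:geom}

In this section the ground field is $\CC$. Let $W$ be a smooth connected projective variety with a simple normal crossings divisor $D$. Let $f:\mathcal X\to W$ be a stable curve of genus $g$ which is smooth over $W\setminus D$. We assume that the classifying map to $\overline{\mathcal M}_g$ is generically finite onto its image. For $k\geq1$ the sheaf $E_k=f_*\omega^k_{\mathcal X/W}$ is a vector bundle, and its formation commutes with base change.

\begin{proposition}\label{prop:geom}
There is a dense open subset $W^0\subset W$ with the following property. If $b:B\to W$ is a morphism from a curve whose image meets $W^0$, and if $\mathcal L\subset b^*E_k$ is an invertible subsheaf, then
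\[
\deg\mathcal L\leq\frac k2\deg b^*(K_W+D).
\]
\end{proposition}

As in \cite{VZ}, we extract a $k$-th root of the form and use Hodge theory on the resulting cover. The cover exists only over $B$, but the bound must not involve the genus of $B$. We achieve this by factoring the relevant part of the Higgs field through $b^*\Omega^1_W(\log D)$.

\begin{proof}
The logarithmic cotangent bundle of $\overline{\mathcal M}_g$ is the bundle of quadratic differentials. Pulling back logarithmic forms therefore gives a map
\[
\kappa:E_2\to\Omega^1_W(\log D),
\]
dual to the Kodaira--Spencer map. It is surjective on a dense open set $W^0\subset W\setminus D$. Let $b$ be as in the statement and put $E=b^*\Omega^1_W(\log D)$. The bundle $b^*E_2$ is nef \cite[Theorem 4.3]{Ko} and maps generically onto $E$. So all quotients of $E$ have non-negative degree, and
\begin{equation}\label{eq:sub}
\deg E\geq0,\qquad\deg E'\leq\deg E\quad\text{for every subsheaf }E'\subset E.
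\end{equation}

We may replace $B$ by a finite cover, since this multiplies both sides of the claim by the same number. Thus we assume that $\mathcal L=\mathcal H^k$. The inclusion of $\mathcal L$ is a section of $(\omega_{\mathcal X_B/B}\otimes f^*\mathcal H^{-1})^k$. Adjoin a $k$-th root of it on the geometric generic fibre, normalize, and take a connected component. After a further base change, semi-stable reduction gives a semi-stable curve $f':\mathcal Y\to B$ with $\mathcal Y$ smooth, a generically finite $B$-morphism $\pi:\mathcal Y\to\mathcal X_B$, and a non-zero map
\[
\alpha:f'^*\mathcal H\to\pi^*\omega_{\mathcal X_B/B}.
\]
This map is regular because its $k$-th power is regular. The surface $\mathcal X_B$ has only rational double points, so we have the pull-back map $\pi^*\omega_{\mathcal X_B/B}\to\omega_{\mathcal Y/B}$ and the trace map $\Tr:\pi_*\omega_{\mathcal Y/B}\to\omega_{\mathcal X_B/B}$. Put $\mathcal F=f'_*\omega_{\mathcal Y/B}$. By the first map, $\alpha$ embeds $\mathcal H$ in $\mathcal F$. By the second, $\beta\mapsto\Tr(\alpha\beta)$ is a map $\mathcal F\to b^*E_2\otimes\mathcal H^{-1}$. Composing it with $\kappa$ we obtain
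\[
\psi:\mathcal F\to E\otimes\mathcal H^{-1}.
\]
Let $\mathcal Q$ be the image of $\psi$. Then $\mathcal Q^\vee$ is the subbundle of $\mathcal F^\vee$ which annihilates $\ker\psi$.

Let $T\subset B$ be the set of points with singular fibre in $\mathcal Y$, and let $\theta:\mathcal F\to\mathcal F^\vee\otimes\Omega^1_B(\log T)$ be the Higgs field of $f'$. We claim that
\begin{equation}\label{eq:higgs}
\theta(\mathcal H)\subset\mathcal Q^\vee\otimes\Omega^1_B(\log T).
\end{equation}
It suffices to check this on the generic fibres $\pi:Y\to X$, where we may trivialize $\mathcal H$. Let $\partial$ be a derivation of $\CC(B)$ over $\CC$. Cover $X$ by two affine open sets $U_1,U_2$. Lift $\partial$ to derivations $\partial_i$ of $\OO(U_i)$ which preserve the ideal of the reduced branch locus of $\pi$; this is possible since that locus is \'etale over $\CC(B)$. \'Etale locally $\pi$ has the form $u\mapsto u^a$, so $\partial_i$ extends to a derivation of $\OO(\pi^{-1}U_i)$. Hence the vector field $\tau=\partial_1-\partial_2$ represents the Kodaira--Spencer class of $X$, and its lift represents that of $Y$. For $\beta\in H^0(Y,\omega_Y)$, Serre duality gives, up to sign,
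\[
\langle\theta_\partial(\alpha),\beta\rangle=\sum_{y\notin\pi^{-1}U_1}\Res_y\bigl(\alpha(\tau)\beta\bigr)=\sum_{x\notin U_1}\Res_x\bigl(\tau\cdot\Tr(\alpha\beta)\bigr)=\langle\psi(\beta),db(\partial)\rangle.
\]
This vanishes for $\beta\in\ker\psi$, which proves \eqref{eq:higgs}.

The Higgs bundle $\mathcal F\oplus\mathcal F^\vee$ comes from a polarized variation of Hodge structure with unipotent local monodromy. So its $\theta$-stable subsheaves have non-positive degree \cite{Sim}. By \eqref{eq:higgs} this applies to $\mathcal H\oplus\mathcal Q^\vee$, and hence $\deg\mathcal H\leq\deg\mathcal Q$. If $\mathcal Q=0$, then $\deg\mathcal H\leq0\leq\frac12\deg E$. If $\mathcal Q$ has rank $\rho\geq1$, then \eqref{eq:sub} applied to $\mathcal Q\otimes\mathcal H$ gives $(\rho+1)\deg\mathcal H\leq\deg E$. In both cases $\deg\mathcal H\leq\frac12\deg E$, as required.
\end{proof}

\section{Heights on the moduli space}\label{sec:moduli}

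We now use Theorem V to turn Proposition \ref{prop:geom} into a height inequality for forms of a fixed weight.

Let $M$ be the fine moduli scheme over $\QQ$ of curves of genus $g$ with a basis of the $15$-torsion of the Jacobian. Let $\mathcal M$ be the normalization in $M$ of the stack $\overline{\mathcal M}_g$ over $\ZZ$. For $\ell=3,5$, its restriction to $\ZZ[1/\ell]$ is finite over the compactified moduli scheme of level $\ell$; see \cite[2.24]{dJ}. Thus $\mathcal M$ is a scheme. It is finite over the coarse moduli space, hence projective over $\ZZ$, and it carries a stable curve $f:\mathcal C\to\mathcal M$. We write $\overline M=\mathcal M_\QQ$ and $E_k=f_*\omega^k$. The line bundle $A=\det E_2$ has class $13\lambda-\delta$, so it is ample on $\overline M$ by \cite{CH}.

Give each $E_k$ the hermitian metric obtained from generating sections, defined over $\QQ$, of a twist by a very ample bundle. These metrics are continuous and semi-algebraic. A point $P\in M(F)$ extends to $\OO_F$, and the pull-back of $\mathcal C$ is the stable model of the fibre $X_P$. The hermitian bundle $P^*E_k$ gives norms $\|\cdot\|_v$ on $H^0(X_P,\omega^k)$, equal to $\|\cdot\|_{\Ar,v}$ for finite $v$. For a form $w$ of weight $k$ we put
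\[
\fh(w)=\sum_vn_v\log\|w\|_v,\qquad h_k(P)=\frac{\widehat\deg\,P^*E_k}{[F:\QQ]},\qquad H(P)=\max(1,h_2(P)).
\]
Then $\fh$ is a Weil height for $\OO(1)$ on the bundle $\PP(E_k)$ of lines in $E_k$, and $H$ is a Weil height for $A$. If $F=\QQ(P)$, we also put
\[
\chi(P)=\frac1{[F:\QQ]}\Bigl(\log D_F+\sum\log N_v\Bigr),
\]
where $v$ runs over the places at which the stable model of $X_P$ is not smooth.

Effectivity is to be understood as follows. All schemes, bundles and metrics are given by equations. The constructions that we use (the moduli scheme, its relative Jacobian, normalization, resolution of singularities, irreducible components and global sections) can be carried out by algorithms. The constants in the usual comparisons of Weil heights can be computed from the equations. In particular, a non-zero section of a line bundle gives an effective lower bound for the associated height outside its zero set.

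\begin{lemma}\label{lem:disc}
For $X$ as in Theorem \ref{thm:main} there is $P\in M(\Qb)$, of degree at most $15^{4g^2}d$, such that $X_P\cong X$ over $\Qb$ and $\chi(P)\leq\chi+c_0$.
\end{lemma}

\begin{proof}
The field $L=K(J[15])$ is Galois over $K$, of degree $l\leq15^{4g^2}$, and $X_L$ defines a point $P\in M(L)$. Let $T$ be the set of places of $L$ which lie above $S$ or divide $15$. Outside $T$, the extension $L/K$ is unramified and $X_L$ has good reduction. By Dedekind's theorem, the exponent of the different at a place $v$ with ramification index $e_v$ lies between $e_v-1$ and $e_v-1+\mathrm{ord}_v(e_v)$. The lower bound for $L/\QQ(P)$, and the upper bound for $L/K$, where $e_v$ divides $l$, give
\[
\chi(P)\leq\frac1{[L:\QQ]}\Bigl(\log D_L+\sum_{v\in T}\log N_v\Bigr)\leq\chi+\log(15l).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:vojta}
Let $k,r\geq1$ and $\epsilon>0$. If $P\in M(\Qb)$ has degree at most $r$, then every form $w$ of weight $k$ on $X_P$ over $\Qb$ satisfies
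\[
-\fh(w)\leq\frac k2\chi(P)+\epsilon H(P)+c(k,r,\epsilon).
\]
\end{proposition}

The field of definition of $w$ is unrestricted. This is possible because we apply Theorem V to $P$ alone and treat $w$ by geometry.

\begin{proof}
We may assume that $\fh(w)<0$. Let $V\subset\overline M$ be an integral closed subscheme which meets $M$. By induction on the dimension, it suffices to compute a proper closed subset of $V$, and a constant, such that the inequality holds for $P\in V$ outside that subset.

Choose a projective resolution $W\to V$ such that the reduced preimage $D$ of $\overline M\setminus M$ is a simple normal crossings divisor. Choose a projective model of $W$ which maps to $\mathcal M$. We discard the locus over which $W\to V$ is not an isomorphism, and view $P$ as a point of $W$. The closure of $D$ maps to the locus of singular fibres, so $\chi_D(P)\leq\chi(P)$. The pull-back of $A$ to $W$ is big. For rational $\eta>0$, Theorem V therefore gives
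\begin{equation}\label{eq:v}
h_{K_W+D}(P)\leq\chi(P)+\eta H(P)+c
\end{equation}
outside a computable proper closed subset, with $c$ computable.

Fix $a\geq1$ such that $\OO(1)+aA$ is ample on $\PP(E_k)$ over $\overline M$. Let $Y$ be an integral closed subscheme of $\PP(E_k)\times_{\overline M}W$ which dominates $W$, and let $\tilde Y$ be a resolution of $Y$. By Proposition \ref{prop:geom}, the class $\frac k2(K_W+D)+\OO(1)$ has non-negative degree on every complex curve in $\tilde Y$ whose image meets $W^0$. A class which is non-negative on the general member of every covering family of curves is pseudo-effective \cite{BDPP}. So this class is pseudo-effective on each geometric component of $\tilde Y$. The pull-back of $\OO(1)+aA$ to $\tilde Y$ is big, and hence so is
\[
\frac k2(K_W+D)+(1+\eta)\OO(1)+\eta aA.
\]
Computing the sections of successive multiples of this class, we eventually find a non-zero one. It yields
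\begin{equation}\label{eq:g}
-(1+\eta)\fh(w)\leq\frac k2h_{K_W+D}(P)+\eta aH(P)+c
\end{equation}
for all algebraic points $(P,[w])$ of $Y$ outside a computable proper closed subset.

Start with $Y$ equal to the whole projective bundle, and repeat the argument on those components of the excluded subset which dominate $W$. The process stops after finitely many steps. The components which do not dominate $W$ map into a proper closed subset of $W$. For $P$ outside this subset, \eqref{eq:g} holds for all $w$. Since $\fh(w)<0$, inequalities \eqref{eq:v} and \eqref{eq:g} with $\eta(a+k/2)\leq\epsilon$ prove the claim.
\end{proof}

\begin{lemma}\label{lem:H}
If $P\in M(\Qb)$ has degree at most $r$, then
\[
H(P)\leq(6g-6)\chi(P)+c(r),\qquad h_1(P)\leq\Bigl(\frac g2+\epsilon\Bigr)\chi(P)+c(r,\epsilon).
\]
\end{lemma}

\begin{proof}
The absolute Siegel lemma \cite{RT} gives a form $w$ of weight $k$ over $\Qb$ with $\fh(w)\leq-h_k(P)/\mathrm{rk}(E_k)+c(k)$. The rank of $E_2$ is $3g-3$, so Proposition \ref{prop:vojta} with $k=2$ and $\epsilon=1/(6g-6)$ proves the first inequality. The rank of $E_1$ is $g$, so the case $k=1$, combined with the first inequality, proves the second.
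\end{proof}

\section{Small forms of bounded weight}\label{sec:weight}

The goal of this section is Proposition \ref{prop:weight}, which replaces a form of arbitrary weight by one of bounded weight. The archimedean estimates have to be uniform as the curve degenerates, and we begin with a lemma that holds on every Riemann surface. We normalize $dd^c$ by $dd^c\log|t|=\delta_0$. A potential of a signed measure $\rho$ of total mass zero is a function $u$ with $dd^cu=\rho$.

\begin{lemma}\label{lem:disk}
Let $X$ be a compact connected Riemann surface of genus $g$, and let $t$ be a holomorphic chart from an open subset $U\subset X$ onto the unit disc.
\begin{itemize}
\item[(i)] We have $\|dt\|_\Ar\geq1/6$ on $\{|t|\leq1/2\}$.
\item[(ii)] Let $\rho,\rho'$ be the uniform probability measures on two circles in $\{|t|\leq1/2\}$ with radii at least $r_0$. Then a potential $u$ of $\rho-\rho'$ on $X$ satisfies $\osc u\leq10\log(2/r_0)$.
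\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu$ be the Arakelov probability measure and $\gr$ the Arakelov--Green function. Choose $p$ on $U$ with $dd^cp=\mu$ and $p=0$ at the centre $x$. The function
\[
\gr(y,y')-\log|t(y)-t(y')|+p(y)+p(y')
\]
is harmonic in each variable, and its value at $(x,x)$ is $-\log\|dt\|_\Ar(x)$. Average it in both variables against the uniform measure $\rho_r$ on $\{|t|=r\}$. Since $-\iint\gr\,d\rho_r\,d\rho_r$ is a Dirichlet energy, it is non-negative. Together with Jensen's formula this gives
\[
-\log\|dt\|_\Ar(x)\leq-\log r+2\int_0^r\mu(|t|<\sigma)\frac{d\sigma}\sigma.
\]
The density of $\mu$ is a sum of squared absolute values of holomorphic functions, so it is subharmonic. Hence $\mu(|t|<\sigma)\leq\sigma^2\mu(U)\leq\sigma^2$. Letting $r\to1$ we get $\log\|dt\|_\Ar(x)\geq-1$. Applying this to the chart $2(t-t(y))$, for $|t(y)|\leq1/2$, proves (i).

For (ii), let $u_0(t)=\int\log|t-t'|\,d(\rho-\rho')(t')$. On $U$ we have $\osc u_0\leq b$, where $b=2\log(2/r_0)$. The function $u-u_0$ is harmonic on $U$, with oscillation at most $\osc u+b$. By Harnack's inequality its oscillation on $\{|t|\leq1/2\}$ is at most two thirds of this. By the maximum principle, $u$ attains its extreme values on the two circles. Thus $\osc u\leq\frac23(\osc u+b)+b$, that is, $\osc u\leq5b$.
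\end{proof}

We next choose charts uniformly over the moduli space. Fix a closed embedding $\mathcal C\subset\PP^N_\ZZ$ for which $\OO(1)$ is a twist of $\omega^3$ by a line bundle on $\mathcal M$. The fibres have degree $q=6g-6$, and $h_\PP$ is now defined on each $X_P$. For any $P\in\overline M(\CC)$ there are linear forms $l_0,l_1$ over $\QQ$, without common zero on $\mathcal C_P$, such that the finite map
\[
\phi=l_1/l_0:\mathcal C_P\to\PP^1
\]
is \'etale over the closed unit disc. The same forms work near $P$. So we can cover $\overline M(\CC)$ by finitely many compact semi-algebraic sets, on each of which one such $\phi$ works. On each of these sets, the maximum of $|w/d\phi^k|$ over $\{|\phi|\leq1/4\}$ is a continuous norm on $E_k$, because every component of $\mathcal C_P$ maps onto $\PP^1$. By compactness,
\begin{equation}\label{eq:norm}
\log\|w\|\leq\max_{|\phi(y)|\leq1/4}\log\Bigl|\frac{w}{d\phi^k}(y)\Bigr|+c(k).
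\end{equation}
The conditions on the covering, and inequality \eqref{eq:norm} after exponentiation, are first-order statements about real numbers. By Tarski's decision procedure, the covering and $c(k)$ can be found by a search.

For $k=1$, \eqref{eq:norm} and the mean value inequality give $\|w\|\leq c_0\|w\|_{L^2}$. Hence
\begin{equation}\label{eq:hf}
h_F(J)\leq h_1(P)+c_0,\qquad e(X_P)+\Delta(X_P)\leq c_0H(P)
\end{equation}
for $P\in M(\Qb)$, where $J$ is the Jacobian of $X_P$. The second inequality follows from the first by \eqref{eq:noether} and the ampleness of $A$.

The next lemma compares the heights of two forms in terms of their divisors.

\begin{lemma}\label{lem:compare}
Let $F$ be a number field, $P\in M(F)$ and $X=X_P$. For each place $v$ of $F$ there are functions $u_{v,1},\dots,u_{v,q}:X(\CC_v)\to\RR$ and a number $\ell_v\geq0$, all zero for almost all $v$, with the following properties.
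\begin{itemize}
\item[(i)] We have $\osc u_{v,i}\leq\ell_v$ and $\sum_vn_v\ell_v\leq c_0H(P)$.
\item[(ii)] If $w$ and $s$ are forms on $X$ of weights $k$ and $m$, and $G=\dv(w)-\frac km\dv(s)$, then
\[
\fh(w)\leq\frac km\fh_\Ar(s)+\frac1qh_\PP(G)+\sum_vn_v\max_iu_{v,i}(G)+c(k).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $\varphi_v=\frac1m\log|w^m/s^k|_v$. We first define probability measures $\rho_{v,1},\dots,\rho_{v,q}$ on the analytic space of $X$ over $\CC_v$, independent of $w$ and $s$, such that
\begin{equation}\label{eq:local}
\log\|w\|_v\leq\frac km\log\|s\|_{\Ar,v}+\max_i\int\varphi_v\,d\rho_{v,i}+c_v,
\end{equation}
where $c_v=0$ for finite $v$ and $c_v=c(k)$ for infinite $v$.

For finite $v$, take the Dirac measures at the Berkovich points given by the components $\Gamma$ of the geometric stable fibre, each repeated $\deg\OO(1)|_\Gamma$ times. The norm of a form is the largest of its norms at these points, so \eqref{eq:local} holds.

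For infinite $v$, take a map $\phi$ from our finite list which works at the corresponding point of $\overline M(\CC)$. Over the unit disc it has $q$ sheets, and it is a chart on each of them. Let $\rho_{v,i}$ be the uniform measure on $\{|\phi|=1/4\}$ in the $i$-th sheet. Let $y$ lie in that sheet with $|\phi(y)|\leq1/4$, and let $\rho_y$ be the uniform measure on the circle of radius $1/4$ about $y$. Subharmonicity and Lemma \ref{lem:disk} (i) give
\[
\log\Bigl|\frac w{d\phi^k}(y)\Bigr|\leq\int\log\Bigl|\frac w{d\phi^k}\Bigr|\,d\rho_y\leq\frac km\log\|s\|_{\Ar,v}+k\log6+\int\varphi_v\,d\rho_y.
\]
By Green's formula, $\int\varphi_v\,d(\rho_y-\rho_{v,i})=u(G)$ for a potential $u$ of $\rho_y-\rho_{v,i}$. The divisor $G$ is a difference of two effective $\QQ$-divisors of degree $k(2g-2)$, so $u(G)\leq c(k)$ by Lemma \ref{lem:disk} (ii). Now \eqref{eq:norm} proves \eqref{eq:local}.

Let $\rho_v=\sum_i\rho_{v,i}$ and let $u_{v,i}$ be a potential of $\rho_{v,i}-\frac1q\rho_v$. For finite $v$ this means a potential on the metrized reduction graph, composed with the retraction onto that graph; at places of good reduction we take $u_{v,i}=0$. Green's formula, which for finite $v$ follows from the slope formula \cite{BPR}, gives
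\[
\int\varphi_v\,d\rho_{v,i}=\frac1q\int\varphi_v\,d\rho_v+u_{v,i}(G).
\]
The $\rho_v$ are the curvature measures of an adelic metric on $\OO(1)|_X$. This is the standard metric at finite places, and the metric $|l|/\max(|l_0|/4,|l_1|)$ at infinite places. The associated height differs from $h_\PP$ by at most $c_0$. Since $mG$ is the divisor of $w^m/s^k$, the height of $G$ for this metric is $\sum_vn_v\int\varphi_v\,d\rho_v$. So this sum is at most $h_\PP(G)+c(k)$, and summing \eqref{eq:local} proves (ii).

For (i), let $\ell_v$ be the largest oscillation of a potential of some $\rho_{v,i}-\rho_{v,i'}$. Then $\osc u_{v,i}\leq\ell_v$. For finite $v$ such a potential has slopes of absolute value at most one, so $\ell_v$ is at most the total length of the reduction graph. Thus the finite places contribute at most $\Delta(X)$, which is at most $c_0H(P)$ by \eqref{eq:hf}.

Let $v$ be infinite and let $\Lambda\subset\CC$ be the set of finite branch points of $\phi$. It is non-empty and has at most $2g-2+2q$ elements. Let $\eta_v\leq1/2$ be the largest number such that $|\lambda|\leq1/\eta_v$ and $|\lambda-\lambda'|\geq\eta_v$ for all distinct $\lambda,\lambda'\in\Lambda$. Write $r(t)$ for the distance from $t$ to $\Lambda$. The set
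\[
\Omega=\{t\in\CC:|t|\leq2/\eta_v,\ r(t)\geq\eta_v/3\}
\]
is a deformation retract of $\CC\setminus\Lambda$, so $\phi^{-1}\Omega$ is connected. Decompose $\Omega$ according to the nearest branch point and the dyadic size of $r(t)$. This shows that $\Omega$ is covered by at most $c_0\log(1/\eta_v)$ open discs with centres $t\in\Omega$ and radii $r(t)/8$. We include the disc with centre $0$. Each disc has $q$ lifts to $X$, and any two lifted discs are joined by a chain of at most $c_0\log(1/\eta_v)$ lifted discs in which consecutive members meet.

Suppose that two lifted discs meet, and that their centres lie over $t,t'$ with $r(t')\leq r(t)$. Then $|t-t'|\leq r(t)/4$ and $r(t')\geq3r(t)/4$. So both lie in the inner half of one sheet over the disc of radius $r(t)$ about $t$, and Lemma \ref{lem:disk} (ii) applies to their boundary circles with $r_0=1/11$. Since $1<r(0)\leq1/\eta_v$, it also applies, with $r_0=\eta_v/4$, to the circles $\{|\phi|=1/4\}$ and $\{|\phi|=r(0)/8\}$ in one sheet. Adding the potentials along a chain gives $\ell_v\leq c_0\log(1/\eta_v)$.

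Finally, fix a map $\phi$ in our list. Over the open subset of $M$ where $l_0,l_1$ have no common zero, the finite branch points form a quasi-finite scheme. By elimination they satisfy $h_\PP(\lambda)\leq c_0H(P)$. The same bound then holds for $h_\PP(\lambda-\lambda')$. Summing over the branch points, their pairs and the finitely many $\phi$, we get $\sum_{v\mid\infty}n_v\log(1/\eta_v)\leq c_0H(P)$. This proves (i).
\end{proof}

To complete a sample of zeros to a pluricanonical divisor we need the following standard estimate.

\begin{lemma}\label{lem:R}
Let $P\in M(\Qb)$ and let $\xi$ be an algebraic point of the Jacobian of $X_P$. Then the class $\omega+\xi$ contains an effective divisor $R$ with $h_\PP(R)\leq c_0\bigl(H(P)+\hat h(\xi)\bigr)$.
\end{lemma}

\begin{proof}
Let $\mathcal J\to M$ be the relative Jacobian. Embed it in a projective space over $M$ by a symmetric line bundle which induces a multiple of the principal polarization. Tate's telescoping argument, applied to the duplication formulas, gives $h_\PP(\xi)\leq c_0(H(P)+\hat h(\xi))$; see \cite[Theorem A]{Sil}. The morphism $(x_i)\mapsto\sum x_i-\omega$ from the $(2g-2)$-fold fibre power of $\mathcal C_M$ to $\mathcal J$ is surjective, as $2g-2\geq g$. Cutting by hyperplanes and using noetherian induction, we find finitely many locally closed subsets of the source which are quasi-finite over $\mathcal J$ and whose images cover $\mathcal J$. On each of them, elimination bounds the height of a point by $c_0(H(P)+h_\PP(\xi))$, where $(P,\xi)$ is its image.
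\end{proof}

\begin{proposition}\label{prop:weight}
Let $j\geq1$ be an integer and put $k=j^2+j$. Let $P\in M(\Qb)$, and let $s$ be a form of any weight $m\geq1$ on $X=X_P$ with $\fh_\Ar(s)\leq0$. Then there is a form $w$ of weight $k$ on $X$ over $\Qb$ with
\[
\frac{\fh(w)}k\leq\frac{\fh_\Ar(s)}m+\frac{c_0}jH(P)+c(j).
\]
\end{proposition}

\begin{proof}
We view $\sigma=\dv(s)/(m(2g-2))$ as a probability measure on the zeros of $s$. Since $\omega$ has non-negative curvature at every place, intersecting the arithmetic divisor of $s$ with $\omega$ gives
\[
h(\dv(s))\leq me(X)+(2g-2)\fh_\Ar(s)\leq me(X).
\]
So \eqref{eq:nt} implies that $\int h_{NT}\,d\sigma\leq ge(X)$.

Put $n=(2g-2)j^2$. Draw $z_1,\dots,z_n$ independently with law $\sigma$, and let $Z=\sum z_i$. Choose $\xi\in J(\Qb)$ such that $j\xi$ is the class of $j^2\omega-Z$. Then
\[
-(2g-2)j\xi=\sum_{i=1}^n\bigl((2g-2)z_i-\omega\bigr).
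\]
In $J(\Qb)\otimes\RR$ the summands are independent, and they have mean zero because $\dv(s)$ is in the class $m\omega$. As $\hat h$ is a quadratic form, we obtain
\begin{equation}\label{eq:xi}
\EE\,\hat h(\xi)=\frac{n}{(2g-2)^2j^2}\int h_{NT}\,d\sigma\leq e(X)\leq c_0H(P),
\end{equation}
using \eqref{eq:hf} in the last step.

Let $R$ be the divisor which Lemma \ref{lem:R} attaches to $\xi$. The effective divisor $Z+jR$ lies in the class $k\omega$, so it is the divisor of a form $w$ of weight $k$. There are only finitely many outcomes, and we take a number field $F$ over which all of them are defined. We apply Lemma \ref{lem:compare} over $F$, with
\[
G=(Z-n\sigma)+j\bigl(R-(2g-2)\sigma\bigr).
\]
The term $h_\PP(Z-n\sigma)$ has mean zero, and $h_\PP(\sigma)\geq0$. Thus Lemma \ref{lem:R} and \eqref{eq:xi} give
\[
\EE\,h_\PP(G)\leq j\,\EE\,h_\PP(R)\leq c_0jH(P).
\]
Each $u_{v,i}(Z-n\sigma)$ is a sum of $n$ independent centred variables bounded by $\ell_v$, so its mean absolute value is at most $\sqrt n\,\ell_v$. Also $u_{v,i}(R-(2g-2)\sigma)\leq(2g-2)\ell_v$. Therefore
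\[
\EE\sum_vn_v\max_iu_{v,i}(G)\leq\bigl(q\sqrt n+(2g-2)j\bigr)\sum_vn_v\ell_v\leq c_0jH(P).
\]
It follows that $\EE\,\fh(w)\leq\frac km\fh_\Ar(s)+c_0jH(P)+c(k)$. Some outcome satisfies the same inequality, and we divide by $k$.
\end{proof}

\section{Small points on all curves}\label{sec:proof}

We can now combine the results of the last two sections.

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:inv}]
Let $P$ be the point given by Lemma \ref{lem:disc}, and put $r=15^{4g^2}d$. Let $j\geq1$ and $k=j^2+j$. Suppose that $0\leq t<\zeta(X)$. Lemma \ref{lem:ballay} gives a form $s$ of some weight $m$ with $\fh_\Ar(s)\leq-mt$. Let $w$ be the form obtained from $s$ by Proposition \ref{prop:weight}. Proposition \ref{prop:vojta}, with $\epsilon=1$, yields
\[
t\leq-\frac{\fh(w)}k+\frac{c_0}jH(P)+c(j)\leq\frac12\chi(P)+\frac{c_0+1}jH(P)+c(j,r).
\]
By Lemma \ref{lem:H} we have $H(P)\leq(6g-6)\chi(P)+c(r)$. We choose $j$, depending only on $g$ and $\epsilon$, such that $(c_0+1)(6g-6)\leq\epsilon j$. Since $\chi(P)\leq\chi+c_0$, it follows that
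\begin{equation}\label{eq:zeta}
\zeta(X)\leq\Bigl(\frac12+\epsilon\Bigr)\chi+c(d,\epsilon).
\end{equation}
This also holds trivially if $\zeta(X)=0$. Infinitely many points satisfy $h(x)\leq\zeta(X)+1$, and \eqref{eq:nt} bounds their N\'eron--Tate height. After rescaling $\epsilon$, this proves Theorem \ref{thm:main}.

The bound for $e(X)$ follows from \eqref{eq:zeta} and \eqref{eq:zhang}. The bound for $h_F(J)$ follows from \eqref{eq:hf} and Lemma \ref{lem:H}. It implies the bound for $\Delta(X)$ by \eqref{eq:noether}, since $e(X)\geq0$.
\end{proof}

\section{Cyclic covers with four branch points}\label{sec:cyclic}

It remains to prove Theorem \ref{thm:sharp}. Over function fields, Teichm\"uller curves are extremal for Arakelov inequalities of the type used in Section \ref{sec:geom}; see M\"oller \cite{Mo}. We specialize two well-known families of this kind. Put $n=g+1$. For $\lambda\neq0,1$ consider the curves
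\[
X_\lambda:\ y^n=\frac{t(t-1)}{t-\lambda},\qquad\quad X'_\lambda:\ y^n=t(t-1)(t-\lambda),
\]
the second only when $n\geq7$ is prime. In both cases $t$ is totally ramified over $0,1,\lambda,\infty$ and unramified elsewhere, so the genus is $g$. Solving the first equation for $t$ shows that $X_\lambda$ is the hyperelliptic curve
\[
z^2=y^{2n}+(2-4\lambda)y^n+1.
\]
Both curves have good reduction at each place prime to $2n$ at which $\lambda$ and $\lambda-1$ are units.

\begin{lemma}\label{lem:lower}
Let $\Sigma\subset\CC\setminus\{0,1\}$ be compact. There is a constant $c'$, depending only on $g$ and $\Sigma$, such that the following holds if all conjugates of $\lambda\in\Qb$ lie in $\Sigma$. Every algebraic point $x$ of $X_\lambda$ or $X'_\lambda$, other than the four ramification points of $t$, satisfies
\[
h(x)\geq\tfrac12h_\PP(\lambda)-c'.
\]
\end{lemma}

\begin{proof}
The quadratic differential
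\[
s=\frac{(dt)^2}{t(t-1)(t-\lambda)}
\]
vanishes to order $n-2$ at the four ramification points, and it has no other zeros or poles. Let $v$ be a finite place of a field over which the curve has a stable model. At a generic point of the special fibre, any non-zero rational function $u$ is a constant times a unit, so $du/u$ is regular there. Each of $ts$, $(t-1)s$ and $(t-\lambda)s$ is a product of two such logarithmic differentials. Taking differences, we see that $s$ and $\lambda s$ are regular at all generic points of the fibre. Hence
\[
\log\|s\|_{\Ar,v}\leq-\log\max(1,|\lambda|_v).
\]
At the infinite places, $|\lambda|_v$ and $\|s\|_{\Ar,v}$ are bounded in terms of $g$ and $\Sigma$, because the Arakelov metric varies continuously in smooth families. So $\fh_\Ar(s)\leq-h_\PP(\lambda)+2c'$, and \eqref{eq:trivial} gives the claim.
\end{proof}

Together with Theorem \ref{thm:main}, this lemma gives the $abc$ inequality for $\lambda+(1-\lambda)=1$ when the conjugates of $\lambda$ lie in $\Sigma$. This is the implication mentioned in the introduction. For the converse direction we take $abc$ triples with small radical.

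\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $j\geq1$. Since $2$ is a primitive root modulo $5^{2j}$, the congruences $2^a\equiv-1$ and $3^b\equiv1$ modulo $5^{2j}$ hold for $a$ and $b$ in suitable arithmetic progressions, with $b$ even. As $\log2/\log3$ is irrational, Kronecker's theorem gives positive $a,b$ in these progressions with $\tau=2^a/3^b\in[1,2]$. Then
\[
2^a+3^b=5^{2j}Q\qquad\text{with an integer }\ 1\leq Q\leq3^{b+1}5^{-2j}.
\]
Below, the terms $O(1)$ depend only on $g$.

For (i), take $X_\lambda$ with $\lambda=-\tau\in[-2,-1]$. Its bad primes divide $30nQ$, and $h_\PP(\lambda)\geq b\log3$. Hence
\begin{equation}\label{eq:rad}
\chi\leq h_\PP(\lambda)-2j\log5+O(1).
\end{equation}
For large $j$, Lemma \ref{lem:lower} proves (i).

For (ii), take $X_\lambda$ with $4\lambda(\lambda-1)=\tau$. The conjugates of $\lambda$ are among the numbers $(1\pm\sqrt{1+\tau})/2$, so they lie in a fixed compact subset of $\CC\setminus\{0,1\}$. The field of definition is $K=\QQ(\sqrt Q)$, and $D_K\leq4Q$. Both $\lambda$ and $\lambda-1$ are units at all places prime to $6$, so the bad places divide $6n$. At the places above $3$ we have $|\lambda|_v^2=3^b$, which gives $h_\PP(\lambda)\geq\frac b2\log3$. Thus
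\[
\chi\leq\tfrac12\log(4Q)+\log(6n)\leq h_\PP(\lambda)-j\log5+O(1),
\]
and Lemma \ref{lem:lower} proves (ii).

For (iii), take $X=X'_\lambda$ with $\lambda=-\tau$, so that \eqref{eq:rad} holds again. The Hodge index theorem gives
\[
2h_{NT}(x)=4g(g-1)h(x)-e(X)+\frac{(\Phi,\Phi)}{[F:\QQ]},
\]
where $\Phi$ is a vertical $\QQ$-divisor such that $(2g-2)x-\omega+\Phi$ is orthogonal to all components of all fibres; see the proof of \cite[Lemma 4.4]{JvK}. The contribution of a place $v$ to $-(\Phi,\Phi)$ is $\log N_v$ times the energy of an electrical flow of total strength at most $2g-2$ on a graph with $\delta_v$ edges of unit resistance. Each edge carries a current of at most $2g-2$. So the last term in the formula is at least $-4(g-1)^2\Delta(X)$. All but finitely many $x$ satisfy $h(x)\geq\zeta(X)-1$, and for these \eqref{eq:zhang} yields
\begin{equation}\label{eq:ntlower}
h_{NT}(x)\geq2(g-1)^2\bigl(\zeta(X)-\Delta(X)\bigr)-O(1).
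\end{equation}

To bound $\Delta(X)$, regard $\lambda$ as a variable tending to $0$, $1$ or $\infty$. The four branch points separate into two pairs. The monodromy along the separating annulus is $\pm2$, which is invertible modulo $n$. So the stable fibre has a single node, of thickness $1/n$ with respect to a local parameter on the $\lambda$-line. Hence, on a cover of that line carrying a stable model, the boundary of $\overline{\mathcal M}_g$ pulls back to the preimage of $\frac1n([0]+[1]+[\infty])$. Now $\Delta(X'_\lambda)$ is the non-archimedean part of a Weil height for this effective divisor, so
\[
\Delta(X'_\lambda)\leq\frac3nh_\PP(\lambda)+O(1).
\]
By Lemma \ref{lem:lower}, the right hand side of \eqref{eq:ntlower} is therefore at least $(g-1)^2\frac{g-5}{g+1}h_\PP(\lambda)-O(1)$. For large $j$, inequality \eqref{eq:rad} proves (iii).
\end{proof}

\end{document}
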